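# Functional relations and completeness of the Bethe ansatz for open Hecke chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babichenko and Regelskis constructed fused Sklyanin transfer matrices in the affine Hecke algebra. They proved a functional relation for two families of hooks, and asked for a closed, solvable system of relations and for a complete set of conserved charges. We prove the Jacobi–Trudi and Hirota relations for all shapes and all Markov traces. We then prove a determinant identity that expresses the centre of the affine Hecke algebra through the transfer matrix. It yields $n$ explicit equations whose solutions are exactly the spectrum, and it shows that the transfer matrix generates a maximal commutative subalgebra. For the free boundary, the Bethe algebra of each irreducible module is the coordinate ring of a fibre of the Askey–Wilson Wronski map. In particular, the Wronskian Bethe equations of the homogeneous $U_q(\mathfrak{gl}_N)$-invariant open chain are complete whenever $q$ is not a root of unity.

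## 1. Setting and results

### 1.1. The chain

Throughout, $q\in\mathbb C^\times$ is not a root of unity, $\delta=q-q^{-1}$ and $[m]=(q^m-q^{-m})/\delta$.

The Hecke algebra $H_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to the braid relations and $\sigma_i-\sigma_i^{-1}=\delta$. Let $\Theta=\Theta_n$ be the positive half twist. Let $S^\mu$ be the irreducible module of shape $\mu$, of dimension $f^\mu$.

The affine Hecke algebra $\hat H_n$ also has commuting invertible generators $y_1,\dots,y_n$, with $y_{i+1}=\sigma_iy_i\sigma_i$ and $\sigma_iy_j=y_j\sigma_i$ for $j\ne i,i+1$. Its centre $Z$ consists of the symmetric Laurent polynomials in the $y_j$. Setting $y_1=1$ maps $y_j$ to the Jucys–Murphy element $J_j\in H_n$.

Put
$$X_i(x)=\frac{\sigma_i-x\sigma_i^{-1}}{1-x},\qquad R_i(x)=\frac{\sigma_i-x\sigma_i^{-1}}{q-x/q}.$$
Both satisfy the Yang–Baxter equation (YBE). Also $R_i(1)=1$ and $R_i(x)R_i(1/x)=1$.

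We consider two boundaries [IO]:
$$k(x)=1\quad\text{(free)},\qquad k(x)=\frac{y_1-x}{y_1-x^{-1}}\quad\text{(affine)}.$$
A nonzero boundary parameter has been absorbed into $y_1$. Given $\xi\in(\mathbb C^\times)^n$, set $K_1=k$ and $K_{r+1}(x)=X_r(x/\xi_r)K_r(x)X_r(x\xi_r)$. Then $K=K_{n+1}$ satisfies the reflection equation
$$X_{n+1}(u/v)K(u)X_{n+1}(uv)K(v)=K(v)X_{n+1}(uv)K(u)X_{n+1}(u/v).\tag{RE}$$
Call $\xi$ *non-resonant* if $\xi_i^{\pm1}\xi_j^{\pm1}\ne q^2$ for all $i,j$ and all signs. The *homogeneous* point $\xi=(1,\dots,1)$ is non-resonant.

As in [BR], a Markov trace is a family of $\hat H_r$-bimodule maps $\mathrm{Tr}_{r+1}:\hat H_{r+1}\to\hat H_r$ with the following properties, for $h\in\hat H_r$ and $h'\in\hat H_{r+1}$:
$$\mathrm{Tr}_{r+1}1=Q_0,\qquad \mathrm{Tr}_{r+1}\sigma_r^{\pm1}=Q_\pm\ne0,$$
$$\mathrm{Tr}_{r+1}(\sigma_r^{\pm1}h\sigma_r^{\mp1})=\mathrm{Tr}_rh,\qquad \mathrm{Tr}_r\mathrm{Tr}_{r+1}(\sigma_rh'-h'\sigma_r)=0.$$
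Put $b=Q_+/Q_-$. Expanding the two factors gives
$$\mathrm{Tr}_{r+1}\big(X_r(u)hX_r(v)\big)=\mathrm{Tr}_rh+\delta\,\frac{Q_+-Q_-uv}{(1-u)(1-v)}\,h.\tag{1}$$

Write $z=z(x)=x+x^{-1}$, $z_i=z(\xi_i)$ and $w(x)=\prod_i(z(x)-z_i)$. Elements of $\mathbb C[z]$ are always written as functions of $x$, but their degree means degree in $z$.

Traces are applied to Laurent expansions at $x=0$. By (1), the transfer matrix $t(x)=\mathrm{Tr}_{n+1}K(x)$ is
$$t(x)=\mathrm{Tr}_1k(x)+\delta\,(Q_+x^{-1}-Q_-x)\,P(x),\qquad P(x)=\sum_{r=1}^n\frac{K_r(x)}{z(x)-z_r}.\tag{2}$$
Its coefficients commute [IO, IK]. We also use the normalization
$$a(x)=\frac{w(x)}{w(x/q^2)}\Big(1+\big(z(x/q^2)-z(x)\big)P(x)\Big).\tag{3}$$

The *Bethe algebra* $\mathcal B$ is defined as follows.

* For the free boundary, it is the subalgebra of $H_n$ generated by the coefficients of $t(x)$.
* For the affine boundary, let $\mathcal H$ be $\hat H_n$ with the central element $\prod_{i,j}(y_j-\xi_i)(y_j-\xi_i^{-1})$ inverted. Then $\mathcal B\subset\mathcal H$ is generated by the coefficients of $t(x)$ and the centre.

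By (2), $\mathcal B$ does not depend on the trace.

### 1.2. What was known

*Functional relations.* Isaev [I] obtained relations for one-row transfer matrices and closed them in the Temperley–Lieb quotient. Babichenko and Regelskis [BR] defined transfer matrices for all standard tableaux. Their main relation is "row × box = row + hook", together with its transpose. For closed spin chains the Jacobi–Trudi formulas are classical [BaR]. Appel and Vlaar [AV] proved that the boundary transfer matrices of a quantum symmetric pair define a homomorphism from a Grothendieck ring.

*Completeness.* Isaev and Kirillov [IK] studied $\mathcal B$ and gave generators of Gaudin type. For closed *rational* chains, Mukhin, Tarasov and Varchenko [MTV1] and Chernyak, Leurent and Volin [CLV] identified the Bethe algebra with the algebra of Wronskian equations. Separation of variables gives completeness for open spin-½ chains with generic inhomogeneities and generic boundaries [KMN]. Koroteev, Shim and Singh [KSS] relate solutions of open Bethe equations to $q$-opers and to classical many-body systems.

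For the homogeneous quantum-group-invariant chain, I know only conjectures and numerical tests of completeness, even for $N=2$ [GHNS, BGJN]. See also the account of the XXZ case in the introduction of [JLMT].

### 1.3. New results

In this paragraph and in §2, $H_m$ is embedded in $\hat H_{n+m}$ by $\sigma_k\mapsto\sigma_{n+k}$. The indices of $\sigma_k$, $X_k$ and $\mathrm{Tr}_k$ are shifted accordingly, and $\langle\,\cdot\,\rangle=\mathrm{Tr}_1\cdots\mathrm{Tr}_m$. Put
$$B(u_1,\dots,u_m)=\prod_{i=1,\dots,m}^{\longrightarrow}X_{i-1}(u_1u_i)\cdots X_1(u_{i-1}u_i)\,K(u_i).$$
Let $\mathcal T$ be a standard tableau of shape $\lambda\vdash m$. Let $E=E_{\mathcal T}$ be its primitive idempotent, so that $EJ_k=J_kE=c_kE$, where $c_k=q^{2(\text{column}-\text{row})}$ for the box containing $k$. Define the number $\omega_{\mathcal T}$ by $E\Theta_mE=\omega_{\mathcal T}E$.

The transfer matrix of [BR] is $t^{\mathcal T}(x)=\langle E\,B(xc_1,\dots,xc_m)\rangle$. We set
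$$T_\lambda(x)=d_\lambda(x)\,\big\langle E\,B(xc_1,\dots,xc_m)\,\Theta_m^{-1}\big\rangle,\qquad d_\lambda(x)=\prod_{k=1}^m\frac{b-x^2c_k^2}{b-x^2c_k}.$$

**Theorem A.** Let $K(x)\in\hat H_{n+1}((x))$ be any solution of (RE), and take any Markov trace. Then $T_\lambda$ depends only on $\lambda$, and $d_\lambda t^{\mathcal T}=\omega_{\mathcal T}T_\lambda$. The $T_\lambda$ are values of a ring homomorphism defined on the Grothendieck ring of all finite-dimensional modules over the affine Hecke algebras. Moreover,
$$T_\lambda(x)=\det\Big(T_{(\lambda_i-i+j)}(xq^{2-2j})\Big)_{i,j},\tag{4}$$
where $T_{(0)}=1$ and $T_{(m)}=0$ for $m<0$. For rectangles, $T^r_s=T_{(s^r)}$ satisfies the Hirota equation
$$T^r_s(x)\,T^r_s(xq^{-2})=T^{r+1}_s(x)\,T^{r-1}_s(xq^{-2})+T^r_{s-1}(x)\,T^r_{s+1}(xq^{-2}).\tag{5}$$

The row relation of [BR] is the case $\lambda=(m,1)$ of (4). Theorem A is the Markov-trace counterpart of [BaR, AV]. The main results of this paper are the next two theorems.

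Let $\mathcal M=\hat H_n\otimes_{H_n}S^{(n)}\cong\mathbb C[y^{\pm1}]$ be the polynomial representation. It is faithful, and free of rank $n!$ over $Z$. For $\eta\in(\mathbb C^\times)^n$, let $\mathcal M_\eta$ be its quotient with central character $\eta$. Every simple module with this central character is a subquotient of $\mathcal M_\eta$. Put
$$\partial\varphi=\frac{\varphi(x)-\varphi(1/x)}{x^{-1}-x}.$$

**Theorem B (affine boundary).** Let $\xi$ be non-resonant, and let $\eta_j\ne\xi_i^{\pm1}$ for all $i,j$.

(a) The algebra $\mathcal B$ is maximal commutative in $\mathcal H$. The module $\mathcal M_\eta$ is the regular representation of the image of $\mathcal B$, and every joint eigenspace in it is one-dimensional.

(b) Let $\xi=(1,\dots,1)$. For $u\in\mathbb C[z]$ of degree $<n$, let $\Delta(\tau;u)$ be the determinant of the map
$$p\longmapsto\partial\Big[\big(1+(x^{-1}-x)u(x)\big)(\tau-x)\,p(xq)\Big]\bmod (z-2)^n$$
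on polynomials $p\in\mathbb C[z]$ of degree $<n$. Let $\Delta_n(u)$ be its coefficient of $\tau^n$. Then the image of $\mathcal B$ in $\operatorname{End}\mathcal M_\eta$ is the coordinate ring of the system
$$\Delta(\tau;u)=\Delta_n(u)\prod_{j=1}^n(\tau-\eta_j),\qquad\Delta_n(u)\ne0.\tag{6}$$
The identification is given by $\frac{1-a}{1+a}\equiv(x^{-1}-x)u\bmod(z-2)^n$.

Thus (6) consists of $n$ equations in $n$ unknowns. It has exactly $n!$ solutions, counted with multiplicity, and they are exactly the joint eigenvalues.

For $f_1,\dots,f_r\in\mathbb C[z]$, define
$$\Phi_f(x_1,\dots,x_r)=\frac{\det\big(f_i(x_k)\big)}{\det\big(z(x_k)^{i-1}\big)},\qquad \mathrm{Wr}(f)(x)=\Phi_f(xq^{r-1},xq^{r-3},\dots,xq^{1-r}).$$
The *Askey–Wilson Wronskian* $\mathrm{Wr}(f)$ lies in $\mathbb C[z]$. If the $f_i$ are monic of distinct degrees $d_i$, it has degree $\sum d_i-\binom r2$. Its leading coefficient is then a nonzero ratio of Vandermonde determinants, depending only on the $d_i$.

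Let $\mu\vdash n$ have at most $N$ rows, with $N\ge2$. Let $\Omega_\mu\cong\mathbb C^n$ be the Schubert cell of subspaces $V\subset\mathbb C[z]$ having a basis $f_1,\dots,f_N$ of degrees $\mu_i+N-i$. Write $\Phi_V$ and $\mathrm{Wr}_V$ for $\Phi_f$ and $\mathrm{Wr}(f)$, scaled by a common constant so that $\mathrm{Wr}_V$ is monic. It has degree $n$.

**Theorem C (free boundary).** Let $\xi$ be non-resonant.

(a) The image of $\mathcal B$ in $\operatorname{End}S^\mu$ is isomorphic to the coordinate ring of the scheme $\{V\in\Omega_\mu:\mathrm{Wr}_V=w\}$, and $S^\mu$ is its regular representation. Every joint eigenspace is one-dimensional. For the trace with $Q_\pm=q^{\pm N}$, the isomorphism is given by
$$w(x)\,t(x)=[N]\;\Phi_V\big(xq^{N-1},xq^{N-3},\dots,xq^{3-N},\,xq^{-1-N}\big).\tag{7}$$

(b) The algebra $\mathcal B$ is maximal commutative in $H_n$ and has dimension $\sum_{\mu\vdash n}f^\mu$. It contains the coefficients of all fused transfer matrices.

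(c) Let $q>0$ and $|\xi_i|=1$ for all $i$. Then $\mathcal B$ has simple spectrum on $S^\mu$. The scheme in (a) consists of $f^\mu$ reduced points, each of which is a space with a real basis.

Under quantum Schur–Weyl duality, $t(x)$ in (7) is the transfer matrix of the $U_q(\mathfrak{gl}_N)$-invariant open chain, and $S^\mu$ is a space of highest weight vectors. For example, take $N=2$, $\mu=(n-M,M)$ and $\xi=(1,\dots,1)$. The eigenlines correspond bijectively to the planes $\langle f_1,f_2\rangle$ with degrees $n-M+1$ and $M$ such that
$$f_1(xq)f_2(x/q)-f_1(x/q)f_2(xq)\ \propto\ (x-x^{-1})(z-2)^n.$$
There are $\binom nM-\binom n{M-1}$ such planes, counted with multiplicity.

Part (c) is an Askey–Wilson analogue of the Shapiro–Shapiro conjecture proved in [MTV2]. Completeness is meant throughout in this Wronskian form. I do not claim that the Bethe roots are distinct, and roots of unity are not treated.

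## 2. Proof of Theorem A

### 2.1. Exchange relations

For $u=(u_1,\dots,u_m)$ and $v=(v_1,\dots,v_l)$, put
$$X^+(u;v)=\prod_{i=1,\dots,m}^{\longrightarrow}X_{m+1-i}(u_iv_1)\,X_{m+2-i}(u_iv_2)\cdots X_{m+l-i}(u_iv_l).$$
Define $X^-(u;v)$ from $X^+(u;v)$, and $D(u)$ from $B(u)|_{K=1}$, by reversing the order of the factors and replacing each argument $\beta$ by $b/\beta$. Put $M=BD$. Moving distant factors past each other gives
$$B(u,v)=B(u)X^+(u;v)B(v),\qquad M(u,v)=B(u)\,X^+M(v)X^-\,D(u).\tag{8}$$
The second term of (1) vanishes when $uv=b$. Applying this $ml$ times gives
$$\mathrm{Tr}_{m+1}\cdots\mathrm{Tr}_{m+l}\,(X^+hX^-)=\mathrm{Tr}_1\cdots\mathrm{Tr}_l\,h\qquad(h\in\hat H_{n+l}).\tag{9}$$

Let $\iota,\iota'$ be two embeddings of a finite Hecke algebra in the ambient algebra. Say that $F(u)$ has *type* $(\iota,\iota')$ if, for all $k$,
$$\iota\big(X_k(u_k/u_{k+1})\big)\,F(u)=F(s_ku)\,\iota'\big(X_k(u_k/u_{k+1})\big),\tag{10}$$
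where $s_k$ exchanges $u_k$ and $u_{k+1}$. Let $\uparrow$ denote the shift $\sigma_k\mapsto\sigma_{m+k}$. By YBE, as functions of $v$, $X^+$ has type $(\uparrow,\mathrm{id})$ and $X^-$ has type $(\mathrm{id},\uparrow)$.

The function $B\Theta_m^{-1}$ has type $(\mathrm{id},\mathrm{id})$. To see this, use (8) to write
$$B(u)=B(u_{<k})\,X^+(u_{<k};u_k,u_{k+1})\,B(u_k,u_{k+1})\,X^+(u_{\le k+1};u_{>k+1})\,B(u_{>k+1}).$$
The factor $X_k(u_k/u_{k+1})$ commutes with the first block and becomes $X_1$ on crossing the second. It crosses the third by (RE), becomes $X_{m-k}$ on crossing the fourth, and commutes with the fifth. Finally $X_{m-k}\Theta_m^{-1}=\Theta_m^{-1}X_k$.

Taking $K=1$ and reversing products shows that $\Theta_mD$ also has type $(\mathrm{id},\mathrm{id})$. Hence so does $M$.

Let $\mathcal A_m\supset H_m$ be another copy of the affine Hecke algebra, with affine generators $Y_1,\dots,Y_m$. For $F$ of type $(\iota,\iota')$, expand $F(xu)=\sum_\alpha F_\alpha u^\alpha$. The sum is finite at each order in $x$. Form the tensor product of $\mathcal A_m$ with the ambient algebra over $H_m$, using $\iota$. The Bernstein relation
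$$\sigma_kf=(s_kf)\sigma_k+\delta\,\frac{f-s_kf}{1-Y_k/Y_{k+1}}$$
turns (10) into
$$\sum_\alpha gY^\alpha\otimes F_\alpha=\sum_\alpha Y^\alpha\otimes F_\alpha\,\iota'(g)\qquad(g\in H_m).\tag{11}$$
Substitute $Y_k\mapsto J_k$ and take $g=E$. The left side becomes $\iota(E)F(xc)$, and the right side ends in $\iota'(E)$. Therefore
$$\iota(E)F(xc)=\iota(E)F(xc)\,\iota'(E).\tag{12}$$

### 2.2. The homomorphism

Let $U$ be a finite-dimensional right $\mathcal A_m$-module. It is projective over the semisimple algebra $H_m$. Choose $e_i\in U$ and $\phi_i\in\operatorname{Hom}_{H_m}(U,H_m)$ with $\sum e_i\phi_i(e)=e$ for all $e\in U$. Define
$$T_U=\sum_{i,\alpha}\big\langle\phi_i(e_iY^\alpha)\,M_\alpha\big\rangle\in\hat H_n((x)).$$
We have $\langle gh\rangle=\langle hg\rangle$ for $g\in H_m$. If $(e'_j,\phi'_j)$ is another dual basis, this and (11) give
$$T_U=\sum\big\langle\phi'_j(e_iY^\alpha)M_\alpha\,\phi_i(e_j')\big\rangle=\sum\big\langle\phi_j'\big(e_i\phi_i(e'_j)Y^\alpha\big)M_\alpha\big\rangle=\sum\big\langle\phi_j'(e_j'Y^\alpha)M_\alpha\big\rangle.$$
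So $T_U$ is well defined. It is additive on short exact sequences, since they split over $H_m$.

For $\gamma\in\mathbb C^\times$ and $\lambda\vdash l$, let $S^\lambda_\gamma$ be the module $EH_l$, with $Y_k$ acting as $\gamma J_k$. Its isomorphism class does not depend on $\mathcal T$. The single vector $E$ and the inclusion $EH_l\subset H_l$ form a dual basis, so
$$T_{S^\lambda_\gamma}=\langle E\,M(v)\rangle,\qquad v=\gamma xc.\tag{13}$$

Consider the induced module $U\times S^\lambda_\gamma$. The vectors $e_i\otimes E$ form a dual basis together with the evident functionals. By (8), computing its trace amounts to replacing $M(u)$, in the definition of $T_U$, by
$$B(u)\cdot\mathrm{Tr}_{m+1}\cdots\mathrm{Tr}_{m+l}\big(E^\uparrow X^+M(v)X^-\big)\cdot D(u).$$
By (12), $E^\uparrow X^+=E^\uparrow X^+E$ and $EM(v)X^-E^\uparrow=EM(v)X^-$. By cyclicity, the middle factor is therefore the trace of $X^+EM(v)X^-$. By (9) and (13) it equals $T_{S^\lambda_\gamma}$, which commutes with $D(u)$. Hence
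$$T_{U\times S^\lambda_\gamma}=T_U\,T_{S^\lambda_\gamma}.$$

We use two classical facts about the Grothendieck ring $\bigoplus_mK_0(\mathcal A_m)$ of finite-dimensional modules under induction [Z, Ch, LNT]:

* It is the commutative polynomial ring on the classes $[S^{(m)}_\gamma]$, for $m\ge1$ and $\gamma\in\mathbb C^\times$.
* One has $[S^\lambda_1]=\det\big([S^{(\lambda_i-i+j)}_{q^{2-2j}}]\big)_{i,j}$.

By the first fact, $U\mapsto T_U$ is a ring homomorphism.

### 2.3. The normalization

Let $E_k$ be the idempotent of the first $k$ boxes of $\mathcal T$. Since $X_k(v/c_k)=\sigma_k+\delta v/(c_k-v)$, we have
$$E_kX_k(v/c_k)(J_k-v)=E_k(J_{k+1}-v)\sigma_k^{-1}.$$
As $E_k=E_kE_{k-1}$, and $E_{k-1}$ commutes with $\sigma_k$, induction gives
$$E_k\,X_k(v/c_k)\cdots X_1(v/c_1)=E_k\,\frac{J_{k+1}-v}{1-v}\,\sigma_k^{-1}\cdots\sigma_1^{-1}.$$
Take $k=m-1$ and $v=b/(x^2c_m)$, and use $\Theta_m=\sigma_1\cdots\sigma_{m-1}\Theta_{m-1}$. This gives
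$$E\,\Theta_mD(xc)=\frac{c_m-v}{1-v}\,E\,\Theta_{m-1}D(xc_1,\dots,xc_{m-1}).$$
Iterating, $E\Theta_mD(xc)=d_\lambda(x)E$.

By (12), $EB\Theta_m^{-1}=EB\Theta_m^{-1}E$ at the point $xc$. Hence
$$\langle EM\rangle=d_\lambda\langle EB\Theta_m^{-1}\rangle=T_\lambda,\qquad t^{\mathcal T}=\langle EB\Theta_m^{-1}E\Theta_mE\rangle=\omega_{\mathcal T}\langle EB\Theta_m^{-1}\rangle.$$
So $T_{S_\gamma^\lambda}=T_\lambda(\gamma x)$, and the second fact gives (4). Equation (5) is the Desnanot–Jacobi identity for the determinant (4) with $\lambda=(s^{r+1})$. ∎

## 3. A determinant identity

From now on indices are unshifted. In this section the $\xi_i$ are indeterminates.

### 3.1. Symmetries

Let $W$ be the group of signed permutations. It acts on functions of $\xi$: the element $s_i$ exchanges $\xi_i$ and $\xi_{i+1}$, and $\epsilon_i$ inverts $\xi_i$. In the crossed product of $\hat H_n\otimes_Z\operatorname{Frac}(Z)(\xi)$ with $W$, put
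$$\mathbf s_0=k(\xi_1)\epsilon_1,\qquad\mathbf s_i=R_i(\xi_{i+1}/\xi_i)s_i\quad(0<i<n),\qquad\mathbf s_n=\epsilon_n.$$
By unitarity, YBE and the reflection equation for $k$, these satisfy the Coxeter relations of affine type $C_n$. We obtain two lifts of $W$:

* $v\mapsto\mathbf v=C_v\,v$, defined by $s_i\mapsto\mathbf s_i$ and $\epsilon_n\mapsto\mathbf s_n$;
* $v\mapsto\mathbf v'$, defined by $s_i\mapsto\mathbf s_i$ and $\epsilon_1\mapsto\mathbf s_0$.

Write the short roots multiplicatively. The positive ones form the two sets
$$\Pi_0=\{\xi_j/\xi_i\}_{i<j},\qquad\Pi=\{1/(\xi_i\xi_j)\}_{i<j}.$$
A reduced word for $v$ expresses $C_v$ as a product of factors $R_\bullet(\beta)$, one for each short root $\beta>0$ with $v^{-1}\beta<0$. In particular, $C_v^{\pm1}$ is regular at non-resonant points. Moreover,
$$C_r=1\ \text{ at every non-resonant point fixed by a reflection } r.\tag{14}$$
Indeed, write $r=vsv^{-1}$ with $s$ simple. Then $C_r=C_v\,v(C_s)\,r(C_v)^{-1}$, and $v(C_s)=1$ on the fixed locus.

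The translations $A_i=\boldsymbol\epsilon_i'\boldsymbol\epsilon_i$ commute with each other. They satisfy $\mathbf vA_i\mathbf v^{-1}=A_j^{\pm1}$ whenever $v\xi_i=\xi_j^{\pm1}$. They are the familiar scattering operators (compare [V]). Let $\widetilde K_r$ be $K_r$ with every $X$ replaced by $R$. Then
$$A_i=\widetilde K_i(\xi_i)\;R_i(\xi_i\xi_{i+1})\cdots R_{n-1}(\xi_i\xi_n)\;R_{n-1}(\xi_i/\xi_n)\cdots R_i(\xi_i/\xi_{i+1}).$$
Put $\xi_i=\varepsilon^i$ and let $\varepsilon\to0$. Since $R_i(0)=\sigma_i/q$ and $R_i(\infty)=q\sigma_i^{-1}$,
$$A_i\to q^{2-2i}J_i\quad\text{(free)},\qquad -A_i/\xi_i\to q^{2-2i}y_i\quad\text{(affine)}.\tag{15}$$

With $z'=z(x/q^2)$ we have $K_r=\widetilde K_r\prod_{j<r}\frac{z'-z_j}{z-z_j}$. A telescoping sum then turns (3) into
$$a(x)=1+\sum_{r=1}^n\frac{z'-z}{z'-z_r}\prod_{j>r}\frac{z-z_j}{z'-z_j}\;\big(\widetilde K_r(x)-1\big).$$
Hence $a(\pm1)=1$ and $a(\xi_n)=A_n$.

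By YBE, $K(x)$ commutes with $\mathbf s_1,\dots,\mathbf s_{n-1}$, and so does its trace. By (2), $P(x)$ therefore commutes with $\mathbf s_1,\dots,\mathbf s_{n-1}$. It also commutes with $\mathbf s_n$, because it involves $\xi_n$ only through $z_n$. Conjugating $a(\xi_n)=A_n$ by the elements $\mathbf v$ gives
$$a(\xi_i^{\pm1})=A_i^{\pm1}.\tag{16}$$

### 3.2. The identity

For a Laurent polynomial $\varphi(x)$, put
$$\ell_i[\varphi]=\frac{\varphi(\xi_i)-A_i\,\varphi(1/\xi_i)}{\xi_i^{-1}-\xi_i},\qquad \mathcal D[\varphi]=\frac{\det\Big(\ell_i\big[\varphi(x)\,z(xq)^{j-1}\big]\Big)_{i,j=1}^n}{\prod_{i<j}(z_j-z_i)}.$$
The entries of this determinant commute. Let $\rho\in W$ be given by $\xi_i\mapsto1/\xi_{n+1-i}$. Define
$$L(x)=\sigma_{n-1}\cdots\sigma_1\,(y_1-x^{-1}),\qquad G=L(\xi_n)\cdots L(\xi_1),\qquad F=C_\rho\,\Theta^{-1}G.$$

**Proposition 1.** For the affine boundary,
$$F\cdot\mathcal D[\tau-x]=\prod_{j=1}^n(y_j-\tau).$$

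This is an open-chain, operator-valued relative of the quantum–classical duality for closed chains [BLZZ]. The scalar $\phi$ in the proof has the form of the coefficient in Rains's $BC_n$ difference operator [R].

*Proof.* **Step 1: $F\mathbf v'=\mathbf vF$ for all $v\in W$.** We first check that
$$(y_1-v)\sigma_1(y_1-u)\,R_1(u/v)=R_1(u/v)\,(y_1-u)\sigma_1(y_1-v)\tag{17}$$
for scalars $u,v$. Drop the indices. The terms $y\sigma y+uv\sigma$ commute with $\sigma$. For the remaining terms, (17) reduces to $y\sigma^2-\sigma y\sigma^{-1}=\sigma^2y-\sigma^{-1}y\sigma$, which follows from the Hecke relation.

Let $\gamma=\sigma_{n-1}\cdots\sigma_1$. The braid relations give
$$\gamma\sigma_i=\sigma_{i-1}\gamma\ \ (i\ge2),\qquad\gamma^2\sigma_1=\sigma_{n-1}\gamma^2,\qquad\gamma^n=\Theta^2.$$
Hence $L(x)\sigma_i=\sigma_{i-1}L(x)$ for $i\ge2$. Since $L(1/v)L(1/u)=\gamma^2\sigma_1^{-1}(y_1-v)\sigma_1(y_1-u)$, equation (17) gives
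$$L(\xi_{i+1})L(\xi_i)\,R_1(\xi_{i+1}/\xi_i)=R_{n-1}(\xi_{i+1}/\xi_i)\,L(\xi_i)L(\xi_{i+1}).$$
It follows that $G$ commutes with $\mathbf s_i$ for $0<i<n$. Also $L(x)k(x)=L(1/x)$, so $G\mathbf s_0=\epsilon_1G$.

Conjugation by $\Theta^{-1}\rho$ sends $\mathbf s_i$ to $\mathbf s_{n-i}$ for $0<i<n$, and sends $\epsilon_1$ to $\mathbf s_n$. Thus
$$(\Theta^{-1}\rho\,G)\,\mathbf v'=\boldsymbol\rho\mathbf v\boldsymbol\rho\,(\Theta^{-1}\rho\,G).$$
Since $F=\boldsymbol\rho\,\Theta^{-1}\rho\,G$, Step 1 follows.

**Step 2: a sum over cosets.** Put
$$\phi=\prod_i\frac{\tau-\xi_i}{\xi_i^{-1}-\xi_i}\prod_{i<j}\frac{z(\xi_jq)-z(\xi_iq)}{z_j-z_i}=\prod_i\frac{\tau-\xi_i}{\xi_i^{-1}-\xi_i}\prod_{\beta\in\Pi}\frac{q-\beta/q}{1-\beta}.$$
Expanding by rows and evaluating Vandermonde determinants gives
$$\mathcal D[\tau-x]=\sum_{I\subset\{1,\dots,n\}}\epsilon_I(\phi)\prod_{i\in I}A_i,\qquad\epsilon_I=\prod_{i\in I}\epsilon_i.$$
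Here $\prod_{i\in I}A_i=\boldsymbol\epsilon_I'\boldsymbol\epsilon_I$. By Step 1,
$$\Sigma:=F\,\mathcal D[\tau-x]=\sum_{v\in W/S_n}\mathbf v\,(\phi F)\,\mathbf v^{-1}.$$
In particular, $\Sigma$ commutes with every $\mathbf v$.

**Step 3: $\Sigma$ does not depend on $\xi$.** Take $v$ minimal in its coset, so that $v\Pi_0$ is positive. Then
$$\mathbf vF\mathbf v^{-1}=C_{v\rho}\,\Theta^{-1}\,v(G)\,v(C_{v^{-1}}).$$
The element $\rho$ preserves $\Pi_0$ and makes $\Pi$ negative. Hence the arguments of the $R$-factors in $C_{v\rho}$ are the positive roots in $v\Pi$. Those in $v(C_{v^{-1}})$ are the negative roots in $v\Pi$.

So each $\beta\in v\Pi$ occurs exactly once, and $v(\phi)$ converts each $R_\bullet(\beta)$ into $X_\bullet(\beta)$. Every summand of $\Sigma$ is thus a product of constants, of these $X_\bullet(\beta)$, and of the factors
$$\frac{(\tau-\zeta)(y_1-\zeta^{-1})}{\zeta^{-1}-\zeta},\qquad\zeta=v\xi_1,\dots,v\xi_n.$$
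Therefore $\Sigma$ is a rational function of $\xi$ with values in a finite-dimensional subspace of $\hat H_n[\tau]$. It stays bounded when any one $\xi_i$ tends to $0$ or $\infty$. Its only possible poles are simple, and they lie on the divisors $\xi_i=\xi_j^{\pm1}$ and $\xi_i=\pm1$.

Each such divisor is fixed pointwise by a reflection $r$, and has a local equation $h$ with $r(h)=-h$. From $h\Sigma=-C_r\,r(h\Sigma)\,C_r^{-1}$ and (14), $h\Sigma$ vanishes on the divisor. So $\Sigma$ has no poles, and it is constant.

**Step 4: the constant.** Use the limit (15). The $(i,j)$ entry of the determinant is
$$\xi_i^{2-j}\big(\tau q^{1-j}-y_iq^{1+j-2i}+o(1)\big).$$
The identity permutation dominates, and $\prod_{i<j}(z_j-z_i)\sim\prod_j\xi_j^{1-j}$. Hence
$$\mathcal D[\tau-x]\big/\textstyle\prod_i\xi_i\ \to\ q^{-\binom n2}\prod_i(\tau-y_i).$$
Next, $G\prod_i(-\xi_i)\to\gamma^n=\Theta^2$. The $\binom n2$ indices occurring in $C_\rho$ form a reduced word for the longest permutation, so $C_\rho\to q^{\binom n2}\Theta^{-1}$. Multiplying these limits gives $\Sigma=\prod_i(y_i-\tau)$. ∎

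## 4. From generic to non-resonant inhomogeneities

The plan of this section, which is to take invariants in a family and compare them with a regular ring, follows [MTV1, CLV].

Fix a non-resonant point $\xi^0$. We treat both boundaries together.

* *Free boundary.* Let $\Lambda$ be the local ring of $\mathbb C[\xi^{\pm1}]^W$ at $\xi^0$. Put $\mathcal N=\mathcal N^0=S^\mu$ and $\kappa=1$.
* *Affine boundary.* Let $\Lambda$ be the local ring of $Z[\xi^{\pm1}]^W$ at $(\eta,\xi^0)$, with $\eta$ as in Theorem B. Put $\mathcal N=\mathcal M$, $\mathcal N^0=\mathcal M_\eta$ and $\kappa=\prod_j(y_j-x^{-1})$.

The ring $\mathbb C[\xi^{\pm1}]^W$ is the polynomial ring on the coefficients of $w$. So $(\Lambda,\mathfrak m)$ is regular, of dimension $d=n$ or $d=2n$ respectively.

Let $\mathcal O$ be the ring obtained by adjoining the $\xi_i^{\pm1}$ to $\Lambda$. It is finite and free over $\Lambda$. Let $\mathcal N_{\mathcal O}$ be the extension of scalars of $\mathcal N$ to $\mathcal O$, from $\mathbb C$ or from $Z$ respectively. By non-resonance, $W$ acts on $\mathcal N_{\mathcal O}$ through $v\mapsto\mathbf v$. Put
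$$\mathcal V=(\mathcal N_{\mathcal O})^W.$$

The product $\kappa wP$ is a Laurent polynomial in $x$ and $\xi$. Let $\mathcal B_\Lambda\subset\operatorname{End}\mathcal N_{\mathcal O}$ be the commutative $\Lambda$-algebra generated by its coefficients in $x$. It commutes with $W$, so it acts on $\mathcal V$.

**Lemma 2.**

(i) $\mathcal V$ is finite and free over $\Lambda$, and evaluation at $\xi^0$ identifies $\mathcal V/\mathfrak m\mathcal V$ with $\mathcal N^0$.

(ii) $\mathcal B_\Lambda$ is reduced and finite over $\Lambda$. It has simple joint spectrum on $\mathcal V\otimes\overline{\operatorname{Frac}\Lambda}$. An element of $\mathcal B_\Lambda$ that is invertible on $\mathcal N_{\mathcal O}$ is a unit of $\mathcal B_\Lambda$.

(iii) Let $\mathcal C\to\mathcal B_\Lambda$ be a $\Lambda$-algebra map, where $\mathcal C$ is a localization of a complex polynomial ring in $d$ variables. Suppose that its image separates the joint eigenvalues in (ii). Then it is an isomorphism, and $\mathcal N^0$ is the regular representation of $\mathcal C/\mathfrak m\mathcal C$. All joint eigenspaces in $\mathcal N^0$ are one-dimensional.

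*Proof.* (i) By averaging, $\mathcal V$ is a direct summand of a finite free $\Lambda$-module, so it is free. By Galois descent,
$$\mathcal V\otimes_\Lambda\operatorname{Frac}\mathcal O=\mathcal N_{\mathcal O}\otimes_{\mathcal O}\operatorname{Frac}\mathcal O.\tag{18}$$
Hence its rank is $\dim\mathcal N^0$, and it suffices to prove that evaluation is onto.

Lift $e\in\mathcal N^0$ to an element of $\mathcal N_{\mathcal O}$ vanishing at the other points of the orbit of $\xi^0$, and sum over $W$. The stabilizer of $\xi^0$ is a product of symmetric and signed permutation groups, and is generated by reflections. By (14) it acts trivially on the fibre $\mathcal N^0$. So the sum evaluates to a nonzero multiple of $e$.

(ii) By (18), $\mathcal B_\Lambda$ acts faithfully on $\mathcal V$, so it is finite over $\Lambda$. The claim about units follows from the Cayley–Hamilton theorem on $\mathcal V$.

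The $J_i$ have simple joint spectrum on $S^\mu$. The $y_i$ have simple joint spectrum on $\mathcal M\otimes_Z\overline{\operatorname{Frac}Z}$. By (15), some linear combination of the $A_i$, or of the $A_i/\xi_i$, has a characteristic polynomial with nonzero discriminant. By (16), $\mathcal B_\Lambda$ has simple spectrum. In particular it is reduced.

(iii) The ring $\mathcal C$ is a domain containing $\Lambda$, and the two have the same transcendence degree. So each nonzero element of $\mathcal C$ divides a nonzero element of $\Lambda$. Hence $\mathcal C\to\mathcal B_\Lambda$ is injective. Thus $\mathcal C$ is finite over $\Lambda$, and semilocal.

A regular system of parameters of $\Lambda$ is a $\mathcal V$-regular sequence of length $d$, contained in every maximal ideal of $\mathcal C$. Since $\mathcal C$ is regular of dimension $d$, the Auslander–Buchsbaum formula shows that $\mathcal V$ is projective over $\mathcal C$. It is therefore free. Its rank is one, because $\mathcal C$ generically has simple spectrum. It follows that $\mathcal B_\Lambda\subset\operatorname{End}_{\mathcal C}\mathcal V=\mathcal C$.

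Finally, $\mathcal C/\mathfrak m\mathcal C$ is a zero-dimensional complete intersection. So each of its local factors has a one-dimensional socle. ∎

We next rewrite $\mathcal D$ in a form that is regular at $\xi^0$. Put
$$\mathcal E=\mathcal B_\Lambda[x^{\pm1}]/(w)=\mathcal E_0\oplus(x^{-1}-x)\mathcal E_0,\qquad\mathcal E_0=\mathcal B_\Lambda[z]/(w).$$
Identify $\mathcal E_0$ with $\mathcal B_\Lambda^n$ using the basis $1,z,\dots,z^{n-1}$. The operator $\partial$ descends to a map $\mathcal E\to\mathcal E_0$.

The denominator $\kappa(x)w(x/q^2)$ of $a(x)$ is a unit in $\mathcal E$, so $a\in\mathcal E$. An element of $\mathcal E$ vanishing at all $2n$ points $\xi_i^{\pm1}$ is zero. Hence $a(x)a(1/x)=1$ in $\mathcal E$, by (16).

Choose $\theta\in\mathbb C[x^{\pm1}]$ such that $\theta(x)$ and $\theta(1/x)+\theta(x)a(x)$ are units of $\mathcal E$. A generic $\theta$ works. Indeed, $\mathcal E$ has finitely many maximal ideals, and at each of them both expressions are nonzero linear forms in $\theta$. At $x=\pm1$ this uses $a(\pm1)=1$. For $\xi^0=(1,\dots,1)$ we take $\theta=1$.

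Let $\tilde a=a\,\theta(x)/\theta(1/x)$. The element $(1-\tilde a)/(1+\tilde a)$ is odd under $x\mapsto1/x$. So it equals $(x^{-1}-x)u$ for a unique $u\in\mathcal E_0$. Then
$$g=\theta\,\big(1+(x^{-1}-x)u\big)=\frac{2\theta}{1+\tilde a}$$
is a unit with $g(1/x)=a(x)g(x)$. Hence
$$\partial(g\varphi)\big|_{x=\xi_i}=g(\xi_i)\,\ell_i[\varphi].\tag{19}$$
Evaluation at the points $z_i$ is given by the Vandermonde matrix. Therefore
$$\det\Big(\partial\big[g\,\varphi\,z(xq)^{j-1}\big]\Big)_{j=1}^n=\prod_ig(\xi_i)\cdot\mathcal D[\varphi],\tag{20}$$
where the left side is the determinant of $n$ vectors in $\mathcal B_\Lambda^n$.

## 5. Proof of Theorem B

Let $\Delta(\tau)$ be the left side of (20) for $\varphi=\tau-x$. For fixed $\theta$, it is a universal polynomial in $\tau$ and in the coefficients of $u$ and $w$. Its degree in $\tau$ is at most $n$. Let $\Delta_n$ be its coefficient of $\tau^n$.

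By the hypotheses on $\xi^0$ and $\eta$, the operator $F$ is invertible on $\mathcal N_{\mathcal O}$. Proposition 1, (20) and Lemma 2(ii) now give
$$\Delta(\tau)=\Delta_n\prod_j(\tau-y_j),\qquad\Delta_n\in\mathcal B_\Lambda^\times.\tag{21}$$

Define $\mathcal C$ from $\Lambda$ by adjoining $n$ indeterminates for the coefficients of $u$, inverting $\Delta_n$, and imposing (21). There is an evident map $\mathcal C\to\mathcal B_\Lambda$.

The relations (21) express the elementary symmetric functions of the $y_j$ in terms of $u$ and $w$. So $\mathcal C$ is a localization of the polynomial ring on the $2n$ coefficients of $u$ and $w$. Its image separates the generic joint eigenvalues, because $A_i=g(1/\xi_i)/g(\xi_i)$. Lemma 2(iii) therefore proves the claims about $\mathcal M_\eta$ in (a). With $\theta=1$ it proves (b).

It remains to prove maximality. Let $h\in\mathcal H$ commute with $\mathcal B$. Localize at a maximal ideal $\eta$ of the centre of $\mathcal H$. By Nakayama's lemma, $\mathcal M$ becomes a cyclic $\mathcal B$-module. Hence $h$ acts on it as an element of the localized $\mathcal B$. By faithfulness, $h$ lies in the localized $\mathcal B$. This holds for every $\eta$, so $h\in\mathcal B$. ∎

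## 6. Proof of Theorem C

We use §4 with the free boundary. The symbol $\doteq$ means equality up to a nonzero complex constant. Define
$$\ell:\mathcal B_\Lambda[z]\to\mathcal B_\Lambda^n,\qquad\ell(p)=\partial\big[g(x)\,p(xq)\big].$$
By (19),
$$p\in\ker\ell\iff p(\xi_iq)=A_i\,p(\xi_i/q)\ \text{ for all }i.\tag{22}$$
These conditions are a difference analogue of those used by Wilson [W]. For $r\ge1$, put
$$w_r(x)=\prod_{k=1}^{r-1}w(xq^{r-2k}).$$
This is a monic polynomial in $z$ of degree $n(r-1)$.

### 6.1. The kernel of $\ell$

**Lemma 3.** For each $i\ge1$, $\ker\ell$ contains a monic polynomial $p_i$ of degree $n-1+i-\mu_i$.

*Proof.* Let $\zeta$ be an indeterminate, and put
$$\pi_r(x)=\prod_{k=1}^r\big(z(x)-z(\zeta q^{r+1-2k})\big).$$
Comparing zeros and leading terms gives $\pi_r(xq)=\big(z(xq^r)-z(\zeta)\big)\,\pi_{r-1}(x)$.

Specialize Proposition 1 by $y_j\mapsto yJ_j$, with $y=\zeta q^r$ and $\tau=\zeta q^{-r}$. The affine $A_i$ becomes $\frac{y-\xi_i}{y-1/\xi_i}$ times the free one, and $G$ becomes $\Theta^2\prod_i(y-\xi_i^{-1})$. So, for the free boundary,
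$$C_\rho\Theta\;\mathcal D\big[(\tau-x)(y-x^{-1})\big]=\zeta^n\prod_j(q^rJ_j-q^{-r}).$$
We also have
$$(\tau-x)(y-x^{-1})=-\zeta\big(z(xq^r)-z(\zeta)\big),\qquad\prod_i\pi_{r-1}(\xi_i)=(-1)^{n(r-1)}w_r(\zeta).$$
Let $c(\square)$ be the content of a box, that is, its column minus its row. Equation (20) now gives
$$\det\big(\ell(\pi_r),\ell(\pi_rz),\dots,\ell(\pi_rz^{n-1})\big)=(-1)^{nr}\,\upsilon\;w_r(\zeta)\prod_{\square\in\mu}[r+c(\square)].\tag{23}$$
Here $\upsilon\doteq\prod_ig(\xi_i)\,(C_\rho\Theta)^{-1}$ does not depend on $r$ or $\zeta$. Taking the leading coefficient in $\zeta$ for large $r$ shows that $\upsilon\in\mathcal B_\Lambda$. It is a unit by Lemma 2(ii).

Apply any homomorphism from $\mathcal B_\Lambda$ to a field. By (23) for large $r$, the map $\ell$ becomes surjective. Let $m_1<\dots<m_n$ be its *pivots*: the exponents $m$ for which $\ell(z^m)$ is not in the span of the images of the lower powers. Define a partition $\nu$ by $\nu'_{n+1-i}=m_i-i+1$. We claim that $\nu=\mu$.

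Let $r$ be large, and expand the left side of (23) by the Cauchy–Binet formula. By the dual Jacobi–Trudi identity, the minor $\det(\ell(z^{k_1}),\dots,\ell(z^{k_n}))$, with $k_1<\dots<k_n$, has coefficient
$$(-1)^{|\alpha|}\,\mathsf s_\alpha\big(z(\zeta q^{r-1}),\dots,z(\zeta q^{1-r})\big),\qquad\alpha_i'=r-(k_i-i+1),$$
where $\mathsf s_\alpha$ is a Schur polynomial. The minor vanishes unless $k_i\ge m_i$ for all $i$. So only the pivot minor contributes to the top degree in $\zeta$.

For the pivot minor, $\alpha$ is the complement of $\nu$ in the $r\times n$ rectangle. By [M, I.3, Example 1], the leading term of its Schur polynomial is
$$\zeta^{nr-|\nu|}\,\mathsf s_\nu(q^{r-1},\dots,q^{1-r})=\zeta^{nr-|\nu|}\prod_{\square\in\nu}\frac{[r+c(\square)]}{[\mathrm{hook}(\square)]}\ne0.$$
Comparison with (23) gives $|\nu|=n$. It also shows that
$$\prod_{\square\in\nu}[r+c(\square)]\Big/\prod_{\square\in\mu}[r+c(\square)]$$
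is independent of $r$, for large $r$. Since $q$ is not a root of unity, $\nu$ and $\mu$ have the same multiset of contents. Hence $\nu=\mu$.

The pivots are thus the same for every homomorphism to a field. So the pivot minor is a unit of $\mathcal B_\Lambda$. For each non-pivot $m$, there is therefore a unique element
$$z^m-\sum_j\beta_jz^{m_j}\in\ker\ell.$$
If $m_j>m$, then $\beta_j$ vanishes under every homomorphism to a field. Since $\mathcal B_\Lambda$ is reduced, $\beta_j=0$. The non-pivots are the numbers $n-1+i-\mu_i$, by [M, I.(1.7)]. ∎

### 6.2. Construction of $V$

For a tuple $p=(p_1,\dots,p_N)$, let $p_i^*$ be the Wronskian of the tuple with $p_i$ omitted.

**Lemma 4.** Over any commutative $\mathbb C$-algebra,
$$\sum_i(-1)^i\,p_i^*(x)\,p_i(xq^m)=0\qquad(m=N-2,N-4,\dots,2-N),\tag{24}$$
$$\mathrm{Wr}(p^*)(x)\doteq\prod_{k=1}^{N-1}\mathrm{Wr}(p)(xq^{N-2k}).\tag{25}$$

*Proof.* We may assume that the coefficients of the $p_i$ are indeterminates. Up to a Vandermonde factor, (24) is a determinant with two equal columns. For $m=N$, the same sum is $\mathrm{Wr}(p)(xq)$ times a nonzero function independent of $p$.

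It follows that the product of the matrices
$$\big((-1)^ip_i^*(xq^{N+1-2k})\big)_{k,i}\quad\text{and}\quad\big(p_i(xq^{2N+1-2l})\big)_{i,l}$$
is triangular. Take determinants and cancel $\mathrm{Wr}(p)(xq^N)$. This gives (25) up to a rational factor independent of $p$. For $p_i=z^{i-1}$ we have $\deg p_i^*=N-i$, so both sides are nonzero constants. The factor is therefore constant. ∎

The Wronskian of any $r$ elements of $\ker\ell$ is divisible by $w_r$. Indeed, since $w_r$ is monic, this may be checked after tensoring with $\operatorname{Frac}\mathcal O$. There $w_r$ has the distinct roots $z(\xi_iq^{2k-r})$, for $1\le k<r$. At each of them, (22) makes two adjacent columns of the numerator proportional, and the denominator is nonzero.

Take $p_1,\dots,p_N$ from Lemma 3. Counting degrees gives $\mathrm{Wr}(p)\doteq w_N$. It also shows that
$$f_i=p_i^*/w_{N-1}$$
has degree $\mu_i+N-i$, with leading coefficient in $\mathbb C^\times$.

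The identity $[N-1]^2=1+[N][N-2]$, read as an identity between multisets of shifts, says that
$$\prod_{k=1}^{N-1}w_N(xq^{N-2k})=w(x)\prod_{k=1}^Nw_{N-1}(xq^{N+1-2k}).$$
So (25) gives $\mathrm{Wr}(f)\doteq w$. Thus $V=\langle f_1,\dots,f_N\rangle$ is a $\mathcal B_\Lambda$-point of $\Omega_\mu$ with $\mathrm{Wr}_V=w$. It defines a $\Lambda$-algebra map
$$\mathcal C:=\mathbb C[\Omega_\mu]\otimes_{\mathbb C[\xi^{\pm1}]^W}\Lambda\longrightarrow\mathcal B_\Lambda,\tag{26}$$
where the tensor product identifies the coefficients of $\mathrm{Wr}_V$ with those of $w$.

### 6.3. The transfer matrix

We prove (7) in $\mathcal B_\Lambda[x^{\pm1}]$. By Lemma 2(ii), it suffices to do so at each generic joint eigenvalue. So we work over a field containing $\mathcal O$.

Apply (24) to $p$ and to $f$. The vectors $((-1)^ip_i(x))_i$ and $((-1)^if_i^*(x))_i$ both annihilate the $N-1$ independent vectors $(f_i(xq^m))_i$. Hence $f^*=h\,p$ for some rational function $h$.

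By (25), $\mathrm{Wr}(f^*)\doteq w_N\doteq\mathrm{Wr}(p)$. So $\prod_kh(xq^{N+1-2k})$ is a nonzero constant. An extreme zero or pole of $h$ in a $q^2$-orbit could not cancel in this product. Thus $h$ is a monomial, and therefore a constant. By (16) and (22),
$$f_j^*(xq)=a(x)\,f_j^*(x/q)\qquad\text{at }x=\xi_i^{\pm1}.\tag{27}$$

Put $x_k=xq^{N+1-2k}$ for $1\le k\le N+1$. Expand the numerators of
$$\Phi_V(x_1,\dots,x_{N-1},x_{N+1})\quad\text{and}\quad\Phi_V(x_2,\dots,x_{N+1})=w(x/q^2)$$
along the last column. Up to Vandermonde factors, the cofactors are $f_j^*(xq)$ and $f_j^*(x/q)$ respectively. By (27), at $x=\xi_i^{\pm1}$,
$$\Phi_V(x_1,\dots,x_{N-1},x_{N+1})=a(x)\,w(x/q^2)\,\frac{z(x_N)-z(x_{N+1})}{z(x_1)-z(x_{N+1})}=\frac{a(x)\,w(x/q^2)}{[N]}\cdot\frac{q^N/x-x/q^N}{q/x-x/q}.$$
On the other hand, (2) with $Q_\pm=q^{\pm N}$ and $Q_0=[N]$ reads
$$wt=[N]\,w+\delta\,(q^N/x-x/q^N)\,wP.\tag{28}$$
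At a zero of $w$, equation (3) gives $a(x)w(x/q^2)=\delta\,(q/x-x/q)\,(wP)(x)$. So (7) holds at the $2n$ points $\xi_i^{\pm1}$.

It also holds at $x=q^N$. There $z(x_{N+1})=z(x_N)$, so both sides equal $[N]\,w(q^N)$. Both sides of (7) are Laurent polynomials in $x$ with exponents in $[-n,n]$. They agree at $2n+1$ points, so they are equal.

### 6.4. Conclusion

(a) By (7) and (28), the map (26) is surjective. The ring $\mathcal C$ is a localization of $\mathbb C[\Omega_\mu]$, which is a polynomial ring in $n$ variables. The quotient $\mathcal C/\mathfrak m\mathcal C$ is the coordinate ring of the fibre. Lemma 2(iii) proves (a).

(b) Choose one $\theta$ that works for all $\mu\vdash n$. A character of $\mathcal B$ occurring in $S^\mu$ determines the specialization of $\ell$. By the proof of Lemma 3, its pivots determine $\mu$. So the spectra of $\mathcal B$ on different $S^\mu$ are disjoint.

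By the Chinese remainder theorem, $\mathcal B$ is the product of its images in the blocks of $H_n$. By (a), each image has dimension $f^\mu$ and is its own commutant. Hence $\mathcal B$ is maximal commutative. By Theorem A, $T_\lambda(x)$ commutes with $t(\gamma x)$ for every $\gamma\in\mathbb C^\times$. Its coefficients therefore lie in $\mathcal B$.

(c) Such a $\xi$ is non-resonant, since $q\ne1$. In Young's orthogonal form, the $\sigma_i$ are self-adjoint on $S^\mu$. For real $x$ we have $\overline{x\xi_i}=x/\xi_i$, so each $K_r(x)$ is self-adjoint. The $z_r$ are real, so the coefficients of $wP$ are self-adjoint.

The algebra in (a) is therefore reduced, of dimension $f^\mu$. So the spectrum is simple, and the fibre has $f^\mu$ reduced points. If $V$ lies in the fibre, so does $\overline V$. The eigenvalues are real, so by (7) the two spaces give the same character of $\mathcal B$. By (a), $V=\overline V$. ∎

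## References

[AV] A. Appel, B. Vlaar, *Boundary transfer matrices arising from quantum symmetric pairs*, arXiv:2410.21654.

[BR] A. Babichenko, V. Regelskis, *On boundary fusion and functional relations in the Baxterized affine Hecke algebra*, arXiv:1305.1941.

[BGJN] Z. Bajnok, E. Granet, J. L. Jacobsen, R. I. Nepomechie, *On generalized Q-systems*, JHEP 03 (2020) 177.

[BaR] V. Bazhanov, N. Reshetikhin, *Restricted solid-on-solid models connected with simply laced algebras and conformal field theory*, J. Phys. A 23 (1990).

[BLZZ] M. Beketov, A. Liashyk, A. Zabrodin, A. Zotov, *Trigonometric version of quantum-classical duality in integrable systems*, arXiv:1510.07509.

[Ch] I. Cherednik, *An analogue of the character formula for Hecke algebras*, Funct. Anal. Appl. 21 (1987).

[CLV] D. Chernyak, S. Leurent, D. Volin, *Completeness of Wronskian Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains*, Comm. Math. Phys. 391 (2022).

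[GHNS] A. M. Gainutdinov, W. Hao, R. I. Nepomechie, A. J. Sommese, *Counting solutions of the Bethe equations of the quantum group invariant open XXZ chain at roots of unity*, arXiv:1505.02104.

[I] A. P. Isaev, *Functional equations for transfer-matrix operators in open Hecke chain models*, arXiv:1003.3385.

[IK] A. P. Isaev, A. N. Kirillov, *Bethe subalgebras in Hecke algebra and Gaudin models*, arXiv:1302.6495.

[IO] A. P. Isaev, O. V. Ogievetsky, *On Baxterized solutions of reflection equation and integrable chain models*, Nucl. Phys. B 760 (2007).

[JLMT] Y. Jiang, Y.-C. Liu, Y. Miao, Z.-X. Tan, *Complete spectrum of the XYZ spin chain from a Q-system*, arXiv:2612.10846.

[KMN] N. Kitanine, J.-M. Maillet, G. Niccoli, *Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV*, arXiv:1401.4901.

[KSS] P. Koroteev, M. Shim, R. Singh, *q-Opers and Bethe ansatz for open spin chains I*, arXiv:2512.23174; *q-Opers and quantum/classical duality beyond type A*, arXiv:2609.04739.

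[LNT] B. Leclerc, M. Nazarov, J.-Y. Thibon, *Induced representations of affine Hecke algebras and canonical bases of quantum groups*, Progr. Math. 210 (2003).

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[MTV1] E. Mukhin, V. Tarasov, A. Varchenko, *Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum*, Comm. Math. Phys. 288 (2009); *Bethe subalgebras of the group algebra of the symmetric group*, arXiv:1004.4248; *Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$*, Transform. Groups 19 (2014).

[MTV2] E. Mukhin, V. Tarasov, A. Varchenko, *The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz*, Ann. of Math. 170 (2009).

[R] E. M. Rains, *$BC_n$-symmetric polynomials*, Transform. Groups 10 (2005).

[V] B. Vlaar, *Boundary transfer matrices and boundary quantum KZ equations*, J. Math. Phys. 56 (2015).

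[W] G. Wilson, *Collisions of Calogero–Moser particles and an adelic Grassmannian*, Invent. Math. 133 (1998).

[Z] A. Zelevinsky, *Induced representations of reductive p-adic groups II*, Ann. Sci. École Norm. Sup. 13 (1980).
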